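\documentclass[12pt]{article}
\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\Large\bf An Elementary Proof of the $\Phi$-Variation Theorem\\ for the Fractional Wiener--Weierstrass Bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fractional Wiener--Weierstrass bridge is the Gaussian process given by a Weierstrass series whose periodic profile is a fractional Brownian bridge. We give a short, self-contained proof of the theorem of Schied and Zhang on its Wiener--Young $\Phi$-variation, for all values of the parameters. The argument rests on one elementary covariance inequality, applied to $b$-adic intervals and averaged over their position. It needs no fractional integrals, no Hardy--Littlewood inequalities, and no general theory of Gaussian sample paths.
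\end{abstract}

\section{Introduction}

The $\Phi$-variation of a path is one of the finest measures of its roughness, and it governs which pathwise integrals and differential equations the path can drive \cite{FV}. Taylor \cite{Taylor} found that the critical function for Brownian motion is $\Phi(x)=x^2/\log\log(1/x)$. His theorem has been carried over to Gaussian processes with stationary increments \cite{KK,MR}, to fractional Brownian motion \cite{DN}, and to Hermite processes \cite{BW}.

Fractal geometry provides a second source of rough paths, the Weierstrass-type series $\sum_m\alpha^m\phi(b^mt)$ with a periodic profile $\phi$. Schied and Zhang \cite{SZ1} combined the two sources by taking for $\phi$ a fractional Brownian bridge with Hurst parameter $H$. The resulting process $Y$ has non-stationary increments and typically a fractal covariance function. Its behavior depends on how $H$ compares with $K=1\wedge(-\log_b\alpha)$. The first main result of \cite{SZ2}, Theorem 2.2 there, identifies the critical $\Phi$ for $Y$ in each of the regimes $H<K$, $H=K$, and $H>K$. The purpose of this paper is to give a simple proof of that theorem.

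The proof in \cite{SZ2} starts from two-sided bounds for $\E[(Y(t)-Y(s))^2]$. These are obtained separately for $H<1/2$ and $H\ge1/2$, by means of fractional integrals and a new refinement of the Hardy--Littlewood inequality. They are then inserted into a general theorem on Gaussian processes, which draws on entropy bounds, concentration of measure, local and uniform moduli of continuity, regular variation, and Vitali's covering theorem. The regime $H>K$ is imported from \cite{SZ1}.

We replace this chain of results by two observations for $H\le K$. First, only increments over $b$-adic intervals need to be estimated, and these are finite sums of increments of the bridge. Second, if we approach a Lebesgue-typical point through the $b$-adic intervals of generations $1^3,2^3,3^3,\dots$, then the covariance matrix of the normalized increments differs from the identity by a matrix with summable entries. The lower bound for the $\Phi$-variation thereby reduces to the Borel--Cantelli lemma for independent events. This also closes a gap, because variance bounds alone do not imply that lower bound (Remark \ref{rem:koch}). For $H>K$, we argue pathwise, and the only probabilistic point is that one explicit Gaussian variable is nondegenerate. About fractional Brownian motion we use only its covariance function and its H\"older continuity.

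Several ingredients have predecessors. The overall scheme for $H\le K$, a covering by intervals with large increments for the lower bound and a separation of exceptional intervals for the upper bound, is Taylor's \cite{Taylor}; it is also followed in \cite{KK,DN,BW,SZ2}. The formula \eqref{eq:xi} for $b$-adic increments, the H\"older bound for $H>K$, and the series \eqref{eq:A} appear in \cite{SZ1}, where the nondegeneracy of that series is proved with Wiener integrals. Averaging covariances over $b$-adic digits is the method by which \cite{SZ1} and the recent paper \cite{SZ3} compute variations along the fixed sequence of $b$-adic partitions. That work is the closest to our Lemma \ref{lem:badic}, which averages across different generations in order to reach the supremum over all partitions. Finally, reproducing one large increment at all smaller scales is a known device for deterministic Weierstrass-type functions; see Bousch and Heurteaux \cite{BH}.

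Section \ref{sec:main} states the theorem and comments on its formulation. Section \ref{sec:prelim} contains three preliminary estimates, and Section \ref{sec:proof} completes the proof.

\section{Main result}\label{sec:main}

We work in the setting of \cite{SZ1,SZ2}. Let $W$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, that is, a continuous centered Gaussian process with
\begin{equation}\label{eq:R}
\E[W(s)W(t)]=R(s,t):=g(s)+g(t)-g(t-s),\qquad g(x):=\tfrac12|x|^{2H}.
\end{equation}
Fix a function $\kappa:[0,1]\to[0,1]$ with $\kappa(0)=0$ and $\kappa(1)=1$ that is H\"older continuous of some order $\tau\in(H,1]$. The associated bridge is $B(t):=W(t)-\kappa(t)W(1)$. It satisfies $B(0)=B(1)=0$.

\begin{definition}[\cite{SZ1}]
Let $\alpha\in(0,1)$ and $b\in\{2,3,\dots\}$, and write $\{x\}$ for the fractional part of $x$. The \emph{fractional Wiener--Weierstrass bridge} is the continuous Gaussian process
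\begin{equation}\label{eq:Y}
Y(t):=\sum_{m=0}^\infty\alpha^mB(\{b^mt\}),\qquad t\in[0,1].
\end{equation}
\end{definition}

For $f:[0,1]\to\R$ and $I=[s,t]$, put $\Delta f(I):=f(t)-f(s)$. We view a partition $\pi$ of $[0,1]$ as a finite family of non-overlapping closed intervals, and $|\pi|$ is its mesh. The \emph{$\Phi$-variation} and the \emph{limiting $\Phi$-variation} of $f$ are
\[
v_\Phi(f):=\sup_\pi\sum_{J\in\pi}\Phi(|\Delta f(J)|),\qquad
v^*_\Phi(f):=\lim_{\delta\downarrow0}\,\sup_{|\pi|\le\delta}\,\sum_{J\in\pi}\Phi(|\Delta f(J)|).
\]
Clearly $v^*_\Phi\le v_\Phi$. With $K:=\min\{1,-\log_b\alpha\}$, we set $\Phi(0):=0$ and, for $x>0$,
\begin{equation}\label{eq:Phi}
\Phi(x):=\begin{cases}
\Big(x\big/\sqrt{2\log\log(1/x)}\Big)^{1/H}&\text{if }H<K,\\[6pt]
\Big(x\big/\sqrt{2\log(1/x)\log\log(1/x)/H}\Big)^{1/H}&\text{if }H=K,\\[6pt]
x^{1/K}&\text{if }H>K.
\end{cases}
\end{equation}
Here each of $\log(1/x)$ and $\log\log(1/x)$ is replaced by $e$ where it is undefined or smaller than $e$. Thus $\Phi$ is continuous and increasing, and $\Phi(x)\le x^{1/H}$ if $H\le K$.

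\begin{theorem}\label{thm}
Let $Y$ be as in \eqref{eq:Y} and $\Phi$ as in \eqref{eq:Phi}.
\begin{enumerate}[(i)]
\item If $H<K$ or $H=K$, there is a constant $c>0$, depending only on $\alpha,b,H$, such that
\[
\bP\big(c<v^*_\Phi(Y)\le v_\Phi(Y)<\infty\big)=1.
\]
In addition, $\E[v_\Phi(Y)]<\infty$, and $v^*_\Phi(Y)$ is a.s.\ bounded by a deterministic constant.
\item If $H>K$, then $\bP\big(0<v^*_\Phi(Y)\le v_\Phi(Y)<\infty\big)=1$.
\item In all three regimes, the following holds a.s.\ for every $\Theta:[0,\infty)\to[0,\infty)$. If $\Phi(x)=o(\Theta(x))$ as $x\downarrow0$, then $v_\Theta(Y)=v^*_\Theta(Y)=\infty$. If $\Theta(0)=0$ and $\Theta(x)=o(\Phi(x))$ as $x\downarrow0$, then $v^*_\Theta(Y)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains Theorem 2.2 of \cite{SZ2}, with one necessary correction. The very last assertion is printed there as $v_\Theta(Y)=0$. This cannot hold literally: if $\Theta>0$ on $(0,\infty)$, then every nonconstant function has $v_\Theta>0$, and $Y(1/b)=B(1/b)\ne0=Y(0)$ a.s. The quantity that vanishes is the limiting variation.
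\end{remark}

\begin{remark}\label{rem:koch}
In \cite{SZ2}, the lower bound in (i) is derived from Theorem 4.1 of that paper, which assumes about the process only that it is centered Gaussian with two-sided bounds on the variance of its increments. Such bounds do not suffice. By \cite{Assouad}, there are $d\ge1$ and $\Gamma:[0,1]\to\R^d$ such that $|\Gamma(t)-\Gamma(s)|/|t-s|^H$ stays between two positive constants; for $H=\log3/\log4$, the von Koch curve is an example. Let $X(t):=\langle G,\Gamma(t)\rangle$, where $G$ is a standard normal vector. Then $\E[(X(t)-X(s))^2]$ is comparable to $|t-s|^{2H}$, but $|X(t)-X(s)|\le C|G|\,|t-s|^H$ for a constant $C$. For the first function in \eqref{eq:Phi}, it follows that $v^*_\Phi(X)=0$ and that $v_\Phi(X)\le(C|G|)^{1/H}$ is arbitrarily small with positive probability. A proof of (i) therefore needs finer information on how different scales are correlated. Lemma \ref{lem:badic}(b) supplies it.
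\end{remark}

\paragraph{Notations.} The letter $L$ stands for a finite positive constant that depends only on $\alpha,b,H,\kappa$ and may change from line to line. We write $\|\cdot\|_q$ for the norm of $L^q(\bP)$, $|I|$ for the length of an interval $I$, and $\delta_{nk}$ for the Kronecker symbol. The family of $b$-adic intervals of generation $n$ is $\cD_n:=\{[kb^{-n},(k+1)b^{-n}]:0\le k<b^n\}$. For $t\in[0,1)$, we let $I_n(t)$ be its member with $k=\lfloor b^nt\rfloor$. Finally,
\[
\lambda:=\alpha b^H,
\]
so that the regimes $H<K$, $H=K$, $H>K$ correspond to $\lambda<1$, $\lambda=1$, $\lambda>1$.

\paragraph{Outlook and an open question.} We have not tried to optimize constants. By analogy with Taylor's theorem, we conjecture that $v^*_\Phi(Y)$ is a.s.\ equal to $(1-\lambda^2)^{-1/(2H)}$ if $H<K$ and to $(\log b)^{-1/(2H)}$ if $H=K$.

\section{Some preliminary estimates}\label{sec:prelim}

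We first show that two increments of the bridge are nearly uncorrelated unless their intervals are close in both size and position. We then apply this to the $b$-adic increments and the oscillations of $Y$.

\subsection{A covariance inequality for the bridge}

Let $\gamma:=\frac12\min\{H,1-H,\tau-H\}$, and note that $0<2\gamma<1$. For a nondegenerate closed interval $I\subseteq[0,1]$, put $Z(I):=\Delta B(I)/|I|^H$.

\begin{lemma}\label{lem:cov}
For all nondegenerate closed intervals $I,J\subseteq[0,1]$,
\[
\big|\E[Z(I)Z(J)]\big|\le L\bigg(\frac{|I|\,|J|}{\diam(I\cup J)^2}\bigg)^{\gamma}
\qquad\text{and}\qquad
\big|\E[Z(I)^2]-1\big|\le L|I|^{2\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\theta:=H+\gamma<\min\{2H,1,\tau\}$. Write $I=[s,s+u]$ and $J=[t,t+v]$, where we may assume $u\le v$, and let $D:=\diam(I\cup J)$. We claim that
\begin{equation}\label{eq:covW}
\big|\E[\Delta W(I)\Delta W(J)]\big|\le L(uv)^\theta D^{-2\gamma}.
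\end{equation}
By \eqref{eq:R},
\begin{equation}\label{eq:second}
\E[\Delta W(I)\Delta W(J)]=\big(g(s-t+u)-g(s-t)\big)-\big(g(s-t-v+u)-g(s-t-v)\big).
\end{equation}
Both sides of \eqref{eq:covW} are therefore invariant under translations and homogeneous of degree $2H$, so it suffices to treat $D=1$. If $v\ge1/4$, we use that $g$ is $\theta$-H\"older on $[-1,1]$. This bounds the absolute value of \eqref{eq:second} by $Lu^\theta\le L(uv)^\theta$. If $v<1/4$, then $\dist(I,J)\ge1/2$. In this case \eqref{eq:second} equals $\int_I\int_Jg''(x-y)\,dy\,dx$, whose absolute value is at most $Luv\le L(uv)^\theta$. This proves \eqref{eq:covW}.

Taking $J=[0,1]$ in \eqref{eq:covW} gives $|\E[\Delta W(I)W(1)]|\le L|I|^\theta$ for every $I$. We also have $|\Delta\kappa(I)|\le L|I|^\theta$. Expanding $\Delta B=\Delta W-W(1)\Delta\kappa$ now yields
\begin{equation}\label{eq:BW}
\big|\E[\Delta B(I)\Delta B(J)]-\E[\Delta W(I)\Delta W(J)]\big|\le L(uv)^\theta.
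\end{equation}
After division by $(uv)^H$, the first assertion follows from \eqref{eq:covW}, \eqref{eq:BW}, and $D\le1$. The second is \eqref{eq:BW} with $I=J$.
\end{proof}

\subsection{Covariance estimates for \texorpdfstring{$b$}{b}-adic increments}

For the rest of Section \ref{sec:prelim}, assume $\lambda\le1$. For $n\ge1$ and $t\in[0,1)$, define
\[
s_n:=\Big(\sum_{m=0}^{n-1}\lambda^{2m}\Big)^{1/2},\qquad\sigma_n:=b^{-nH}s_n,\qquad\xi_n(t):=\frac{\Delta Y(I_n(t))}{\sigma_n}.
\]
The terms with $m\ge n$ in \eqref{eq:Y} vanish at both endpoints of $I_n(t)$. For $m<n$, the interval $b^mI_n(t)$ is an integer translate of $I_{n-m}(\{b^mt\})$. Since $B(0)=B(1)$, we obtain
\begin{equation}\label{eq:xi}
\xi_n(t)=\frac1{s_n}\sum_{m=0}^{n-1}\lambda^mZ_{m,n}(t),\qquad\text{where }Z_{m,n}(t):=Z\big(I_{n-m}(\{b^mt\})\big).
\end{equation}

\begin{lemma}\label{lem:badic}
For all $n,k\ge1$, the following hold.
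\begin{enumerate}[(a)]
\item $\E[\xi_n(t)^2]\le L$ for every $t\in[0,1)$.
\item $\displaystyle\int_0^1\big|\E[\xi_n(t)\xi_k(t)]-\delta_{nk}\big|\,dt\le\frac L{\sqrt{nk}}+Lb^{-\gamma|n-k|}\one_{\{n\ne k\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\diam(I\cup J)\ge|I|\vee|J|$, Lemma \ref{lem:cov} gives
\begin{equation}\label{eq:scale}
\big|\E[Z_{m,n}(t)Z_{l,k}(t)]\big|\le Lb^{-\gamma|(n-m)-(k-l)|}.
\end{equation}
Part (a) follows, because
\[
\E[\xi_n(t)^2]\le\frac L{s_n^2}\sum_{m,l<n}\lambda^{m+l}b^{-\gamma|m-l|}\le\frac L{s_n^2}\sum_{m,l<n}\frac{\lambda^{2m}+\lambda^{2l}}2\,b^{-\gamma|m-l|}\le L.
\]

For (b), we use \eqref{eq:xi} to write
\[
\E[\xi_n\xi_k]-\delta_{nk}=\frac1{s_ns_k}\sum_{m<n}\sum_{l<k}\lambda^{m+l}\big(\E[Z_{m,n}Z_{l,k}]-\delta_{nk}\delta_{ml}\big).
\]
We also note that
\begin{equation}\label{eq:r}
r_n:=\frac1{s_n}\sum_{m<n}\lambda^mb^{-\gamma(n-m)}\le\frac L{\sqrt n}.
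\end{equation}
Indeed, $s_n=\sqrt n$ if $\lambda=1$, and $r_n\le n(\lambda\vee b^{-\gamma})^n$ if $\lambda<1$.

Consider first the terms with $m\ne l$. The intervals defining $Z_{m,n}(t)$ and $Z_{l,k}(t)$ contain $\{b^mt\}$ and $\{b^lt\}$, respectively. Their union thus has diameter at least $\dist((b^m-b^l)t,\Z)$. As $b^m-b^l$ is a nonzero integer,
\[
\int_0^1\dist\big((b^m-b^l)t,\Z\big)^{-2\gamma}\,dt=2\int_0^{1/2}x^{-2\gamma}\,dx<\infty.
\]
Lemma \ref{lem:cov} hence gives $\int_0^1|\E[Z_{m,n}Z_{l,k}]|\,dt\le Lb^{-\gamma(n-m)}b^{-\gamma(k-l)}$. Together, these terms contribute at most $Lr_nr_k$ to the integral in (b).

Now consider the terms with $m=l$. If $n\ne k$, then by \eqref{eq:scale} they contribute at most
\[
Lb^{-\gamma|n-k|}\,\frac{s_{n\wedge k}^2}{s_ns_k}\le Lb^{-\gamma|n-k|}.
\]
If $n=k$, then by the second assertion of Lemma \ref{lem:cov} they contribute at most $Ls_n^{-2}\sum_{m<n}\lambda^{2m}b^{-2\gamma(n-m)}\le Lr_n^2$. In view of \eqref{eq:r}, this proves (b).
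\end{proof}

\subsection{Oscillations}

The next lemma is Kolmogorov's chaining argument. We write $\osc(I):=\sup_{s,t\in I}|Y(t)-Y(s)|$.

\begin{lemma}\label{lem:osc}
For all $n\ge1$, $I\in\cD_n$, and $q\ge2/H$, we have $\|\osc(I)\|_q\le L\sqrt q\,\sigma_n$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $M_j$ be the maximum of $|\Delta Y(J)|$ over the $b^j$ intervals $J\in\cD_{n+j}$ contained in $I$. A centered normal variable $X$ satisfies $\|X\|_q\le\sqrt q\,\|X\|_2$. Moreover, $s_{n+j}^2\le s_n^2+j\le(1+j)s_n^2$. Bounding the maximum of the $q$-th powers by their sum and using Lemma \ref{lem:badic}(a), we get
\[
\|M_j\|_q\le Lb^{j/q}\sqrt q\,\sigma_{n+j}\le L\sqrt q\,\sigma_n\,b^{-jH/2}\sqrt{1+j}.
\]
If $I_n(t)=I$, then the left endpoints of $I_{n+j-1}(t)$ and $I_{n+j}(t)$ are joined by fewer than $b$ intervals from $\cD_{n+j}$ inside $I$, and these endpoints converge to $t$. By continuity, $\osc(I)\le2b\sum_{j\ge1}M_j$. Summing the bounds on $\|M_j\|_q$ completes the proof.
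\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove part (i) of Theorem \ref{thm} in Section \ref{sec:sub}, part (ii) in Section \ref{sec:super}, and part (iii) in Section \ref{sec:opt}.

\subsection{The case \texorpdfstring{$H\le K$}{H <= K}}\label{sec:sub}

Let $\psi_n:=\sigma_n\sqrt{1+\log n}$. For fixed $a>0$ and $x=a\psi_n$, we have $\log(1/x)\sim nH\log b$ and $\log\log(1/x)\sim\log n$ as $n\to\infty$. Substituting into \eqref{eq:Phi} gives
\begin{equation}\label{eq:gauge}
\lim_{n\to\infty}b^n\Phi(a\psi_n)=a^{1/H}\Lambda,\qquad\text{where }
\Lambda:=\begin{cases}(2-2\lambda^2)^{-1/(2H)}&\text{if }\lambda<1,\\(2\log b)^{-1/(2H)}&\text{if }\lambda=1.\end{cases}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm}(i)]
Call $I\in\cD_n$ \emph{large} if $|\Delta Y(I)|\ge\psi_n/3$. We first show that for almost every $t$, the interval $I_n(t)$ is a.s.\ large for infinitely many $n$.

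Let $C_{ij}(t):=\E[\xi_{i^3}(t)\xi_{j^3}(t)]$. Since $|i^3-j^3|\ge i+j$ for $i\ne j$, Lemma \ref{lem:badic}(b) yields
\[
\int_0^1\sum_{i,j\ge1}|C_{ij}(t)-\delta_{ij}|\,dt\le L\sum_{i,j\ge1}\big((ij)^{-3/2}+b^{-\gamma(i+j)}\big)<\infty.
\]
For almost every $t$, there is hence an index $j_0$ with $\sum_{i,j\ge j_0}|C_{ij}(t)-\delta_{ij}|\le1/2$. Fix such a $t$. For every finitely supported vector $(x_j)_{j\ge j_0}$, we have
\[
\sum_{i,j}C_{ij}(t)x_ix_j\ge\sum_jx_j^2-\frac12\max_jx_j^2\ge\frac12\sum_jx_j^2.
\]
So $(C_{ij}(t)-\delta_{ij}/2)_{i,j\ge j_0}$ is the covariance matrix of a centered Gaussian sequence $(V_j)$. Consequently,
\[
(\xi_{j^3}(t))_{j\ge j_0}\quad\text{has the same law as}\quad\big(V_j+G_j/\sqrt2\big)_{j\ge j_0},
\]
where the $G_j$ are standard normal and independent of each other and of $(V_j)$.

Put $y_j:=\frac13\sqrt{1+3\log j}$. Given $(V_j)$, the events $\{|V_j+G_j/\sqrt2|\ge y_j\}$ are independent. By the symmetry of $G_j$ and the bound $\bP(G_j\ge x)\ge e^{-x^2}/L$ for $x\ge0$, the $j$-th event has conditional probability at least
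\[
\bP\big(G_j\ge\sqrt2\,y_j\big)\ge j^{-2/3}/L.
\]
These bounds are not summable. By the second Borel--Cantelli lemma, a.s.\ $|\xi_{j^3}(t)|\ge y_j$ for infinitely many $j$. This inequality says precisely that $I_{j^3}(t)$ is large.

By Fubini's theorem, almost every sample path has the property that almost every $t$ lies in large intervals of arbitrarily high generation. Fix such a path and $N\ge2$. Among the large intervals of generation at least $N$, consider those that are maximal under inclusion. They cover almost all of $[0,1]$, and they do not overlap because they are $b$-adic. Select finitely many of them with total length at least $1-1/N$, and complete them to a partition $\pi$ with $|\pi|\le b^{-N}$. Then
\[
\sum_{J\in\pi}\Phi(|\Delta Y(J)|)\ge\Big(1-\frac1N\Big)\inf_{n\ge N}b^n\Phi(\psi_n/3).
\]
Letting $N\to\infty$ and using \eqref{eq:gauge}, we obtain $v^*_\Phi(Y)\ge3^{-1/H}\Lambda$. We may thus take $c=4^{-1/H}\Lambda$.
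\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm}(i)]
Let $q_n:=2(1+\log n)/H$. By Lemma \ref{lem:osc}, there is a constant $a>0$ such that $\|\osc(I)\|_{q_n}\le a\psi_n/e$ for all $n\ge1$ and $I\in\cD_n$. For such $I$, define
\[
U(I):=\osc(I)^{1/H}\,\one_{\{\osc(I)>a\psi_n\}}\le(a\psi_n)^{1/H}\Big(\frac{\osc(I)}{a\psi_n}\Big)^{q_n}.
\]
Since $\psi_n\le nb^{-nH}$ and $e^{-q_n}\le n^{-2/H}$, we have $\E[U(I)]\le(a\psi_n)^{1/H}e^{-q_n}\le Lb^{-n}n^{-1/H}$. As $1/H>1$, the variables
\[
S_N:=\sum_{n\ge N}\sum_{I\in\cD_n}U(I)
\]
satisfy $\E[S_1]<\infty$. In particular, $S_N\to0$ a.s.

Now let $N\ge1$, and let $\pi$ be any partition with $|\pi|\le b^{1-N}$. For $J\in\pi$, let $n\ge N$ be such that $b^{-n}<|J|\le b^{1-n}$. Then $J$ overlaps at most $b+1$ intervals of $\cD_n$, and these cover $J$. Let $I_J$ be one of them with the largest oscillation, so that $|\Delta Y(J)|\le(b+1)\osc(I_J)$. We distinguish whether or not $\osc(I_J)\le a\psi_n$. Using $\Phi(x)\le x^{1/H}$ and then \eqref{eq:gauge}, we find
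\[
\Phi(|\Delta Y(J)|)\le\Phi\big((b+1)a\psi_n\big)+(b+1)^{1/H}U(I_J)\le L|J|+L\,U(I_J).
\]
An interval overlaps at most two members of $\pi$ that are longer than itself. So each $b$-adic interval occurs at most twice as $I_J$, and
\[
\sum_{J\in\pi}\Phi(|\Delta Y(J)|)\le L+LS_N.
\]
Taking $N=1$ shows that $v_\Phi(Y)\le L+LS_1$, which is integrable. Letting $N\to\infty$ shows that $v^*_\Phi(Y)\le L$ a.s.
\end{proof}

\subsection{The case \texorpdfstring{$H>K$}{H > K}}\label{sec:super}

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
Here $\alpha=b^{-K}$. Fix $\beta\in(K,H)$, so that $\alpha b^\beta>1$, and use \eqref{eq:Y} to extend $Y$ to a $1$-periodic function on $\R$. Then
\[
Y(t)-\alpha^nY(b^nt)=\sum_{m<n}\alpha^mB(\{b^mt\}).
\]
The function $x\mapsto B(\{x\})$ is a.s.\ $\beta$-H\"older on $\R$. Summing a geometric series, we obtain an a.s.\ finite random variable $C$ such that, for all $n\ge0$ and all compact intervals $J$,
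\begin{equation}\label{eq:self}
\big|\Delta Y(J)-\alpha^n\Delta Y(b^nJ)\big|\le C\alpha^n(b^n|J|)^\beta.
\end{equation}

If $b^{-n-1}<|J|\le b^{-n}$, then $\alpha^n\le(b|J|)^K$, and \eqref{eq:self} gives $|\Delta Y(J)|\le(C+2\sup|Y|)(b|J|)^K$. Hence $v_\Phi(Y)\le b\,(C+2\sup|Y|)^{1/K}<\infty$.

For the lower bound, let $r\ge1$ and consider the intervals $J=[kb^{-n},(k+b^{-r})b^{-n}]$, $0\le k<b^n$. By periodicity, $\Delta Y(b^nJ)=Y(b^{-r})$. So \eqref{eq:self} gives
\[
|\Delta Y(J)|\ge\alpha^n\eta_r,\qquad\text{where }\eta_r:=|Y(b^{-r})|-Cb^{-r\beta}.
\]
These $b^n$ intervals belong to a partition of mesh at most $b^{-n}$, and $b^n\alpha^{n/K}=1$. Therefore $v^*_\Phi(Y)\ge\eta_r^{1/K}$ whenever $\eta_r>0$. Next,
\begin{equation}\label{eq:A}
\alpha^{-r}Y(b^{-r})=\sum_{j=1}^r\alpha^{-j}B(b^{-j})\longrightarrow A:=\sum_{j=1}^\infty\alpha^{-j}B(b^{-j})\qquad\text{as }r\to\infty.
\end{equation}
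The series converges a.s.\ and in $L^2$, since its $j$-th term has $L^2$-norm at most $L\lambda^{-j}$. As $\alpha b^\beta>1$, it follows that $\alpha^{-r}\eta_r\to|A|$ a.s. It thus remains to show that the centered Gaussian variable $A$ has positive variance.

To this end, consider the function
\[
\E[AW(t)]=\alpha^{-1}R(b^{-1},t)+\sum_{j\ge2}\alpha^{-j}R(b^{-j},t)-R(1,t)\sum_{j\ge1}\alpha^{-j}\kappa(b^{-j})
\]
on a compact neighborhood of $t=1/b$ inside $(b^{-2},1)$. The last sum is finite because $\tau>K$, so the third term is smooth there. By \eqref{eq:R} and the mean value theorem, the first two $t$-derivatives of $R(b^{-j},t)$ are $O(b^{-j})$ on this neighborhood, uniformly in $j\ge2$. Since $\alpha b>1$, the second term is of class $C^2$. The first term is not, because it differs by a smooth function from $-|t-1/b|^{2H}/(2\alpha)$. Hence $\E[AW(t)]$ does not vanish identically, and $A$ has positive variance.
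\end{proof}

\subsection{Optimality of \texorpdfstring{$\Phi$}{Phi}}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm}(iii)]
By (i) and (ii), almost every path satisfies $0<v^*_\Phi(Y)<\infty$. By uniform continuity, its increments along a partition tend to zero uniformly with the mesh. Let $\eps>0$. If $\Phi=o(\Theta)$, then $\Phi\le\eps\Theta$ on some interval $[0,x_\eps]$ with $x_\eps>0$, and so $v_\Theta(Y)\ge v^*_\Theta(Y)\ge v^*_\Phi(Y)/\eps$. If $\Theta(0)=0$ and $\Theta=o(\Phi)$, then in the same way $v^*_\Theta(Y)\le\eps v^*_\Phi(Y)$. Both assertions follow by letting $\eps\downarrow0$.
\end{proof}

\end{document}
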